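# Buyback Problem: Asymptotically optimal randomized matroid intersection with cancellation costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the buyback problem, weighted elements arrive online and an algorithm keeps a feasible set of them, paying $f$ times the weight of each element that it cancels. Under $k$ matroid constraints the optimal deterministic competitive ratio is known and is asymptotic to $4k(1+f)$. We show that the optimal randomized ratio is $(1+o(1))\,k\ln f$ as first $k$ and then $f$ tend to infinity. The upper bound $k(\ln f+O(\ln\ln f))$ holds uniformly in $k$ and for arbitrary matroids. For every fixed $f$, the lower bound is $(1-o(1))k$ times the optimal ratio for a single item. We further show that the ratio is $\Theta(k\log(2+f))$ whenever $f\le 2^{\mathrm{poly}(k)}$, and that it is within a factor $O(\log k)$ of this for all $f$. For free cancellation we reduce the leading term from $4k$ to $\mathrm ek$.

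## 1 Introduction

A seller receives bids one at a time and must answer each immediately. Rejection is final, while an acceptance can be revoked at $f$ times the value of the bid. The bids held at any moment must be independent in each of $k$ matroids. Badanidiyuru Varadaraja [5] proved that the optimal deterministic competitive ratio is
$$k(1+f)\Big(1+\sqrt{1-\tfrac1{k(1+f)}}\Big)^2. \tag{1}$$
We study $R(k,f)$, the infimum of the ratios of randomized algorithms against an oblivious adversary. Throughout,
$$F=1+f,\qquad L=2+\ln F .$$

**Banner advertisement.** The problem was introduced for advance sales of advertising slots [4, 7]. For one matroid, Ashwinkumar and Kleinberg [1] showed that $R(1,f)$ is the solution $\rho=\rho(f)\ge1$ of $\rho-1-\ln\rho=\ln F$. Thus $\rho=L+\ln L+O(1)$. Their algorithm rounds weights to a random geometric grid and runs greedy. With $k$ matroids one bid can displace $k$ others, so this method needs a grid ratio above $kF$ and gives a ratio of order $k\ln(kF)$.

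**Preemptive matching.** For matchings and $f=0$, Epstein, Levin, Segev and Weimann [8] used random rounding to improve the value $5.828$ of (1) to $5.356$. Assadi, Jiang and Xiang [2] proved that $2$ is optimal for unit weights.

**Hypergraph matching.** Matchings in $k$-partite hypergraphs are the common independent sets of $k$ partition matroids. When cancellation is forbidden, randomized lower bounds of about $k/2$ are known [6, 17]. Cancellation makes such bounds harder to prove, because the algorithm can discard its wrong guesses and accumulate its correct ones.

**Our contributions.**

1. For all $k$ and $f$, we have $R(k,f)\le k(L+4\ln L+O(1))$ (Theorem 1).
2. For fixed $f$ and $k\to\infty$, we have $R(k,f)\ge(1-o(1))k\rho(f)$. Moreover $R(k,f)=\Omega(kL)$ if $L\le k^{O(1)}$, and $R(k,f)=\Omega(kL/\log k)$ for all $f$ (Theorem 2).
3. For every fixed $f$, randomization improves the leading constant $4F$ of (1). At $f=0$ the constant drops to at most $\mathrm e$ (Theorem 3).

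In particular,
$$\rho(f)\ \le\ \liminf_{k\to\infty}\frac{R(k,f)}k\ \le\ \limsup_{k\to\infty}\frac{R(k,f)}k\ \le\ \rho(f)+3\ln L+O(1).$$

Two gaps remain. We do not find the exact constant for fixed $f$; at $f=0$ it lies between $1$ and $\mathrm e$. Also, when $\log f$ is superpolynomial in $k$, our bounds differ by a factor of up to $O(\log k)$. We claim no improvement for $k=2$, $f=0$.

Several ingredients come from earlier work. The rounding of weights and the random stopping rule are from [1]. Subsampling under many matroid constraints appears in [9], exponential prices in [3], and expected exchange costs as prices in [14]. Hiding the optimum by successive random choices follows [6, 17]. Section 4.4 adapts three devices from hardness of approximation: noise tests on the long code [13], random sparsification [16], and the encoding of constraints by hyperedges [11, 15]. The main new steps are the filter of Section 2.2 and the constructions of Section 4.

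## 2 Preliminaries

### 2.1 Model

The matroids $\mathcal M_1,\dots,\mathcal M_k$ have a common finite ground set and closure operators $\mathrm{cl}_i$. When $e$ arrives, the algorithm learns its weight $w_e$ and the matroids restricted to the elements seen so far. It then replaces its current set $S$ by a common independent subset of $S+e$. Its utility is the final weight of $S$ minus $f$ times the weight of the canceled elements. It is $c$-competitive if its expected utility is at least $w(O)/c$ on every input, where $O$ is an optimal common independent set. We discard loops and elements of weight zero.

Given positive weights $u$ and a set $X$, let $\beta_i(X)$ be the greedy basis of $X$ in $\mathcal M_i$, with ties broken in favor of earlier arrivals. Define
$$S(X)=\bigcap_i\beta_i(X),\qquad c_i(e,X)=\max\{t>0: e\in \mathrm{cl}_i(\{x\in X:u_x\ge t\})\},$$
where $\max\emptyset=0$. We use three elementary facts.

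- **(M1)** If $e$ arrives after $X$, then $\beta_i(X+e)\subseteq\beta_i(X)+e$, and the weight of the basis grows by $\max\{0,u_e-c_i(e,X)\}$. If $c_i(e,X)<u_e$, then $e$ enters the basis and displaces weight $c_i(e,X)$.
- **(M2)** An independent set $I$ of $\mathcal M_i$ has at most $|X|$ elements in $\mathrm{cl}_i(X)$. Integrating over weight thresholds gives $\sum_{o\in I}c_i(o,X)\le u(X)$.
- **(M3)** Let $X_e$ be the part of $X$ that arrived before $e$. If $I$ is independent in $\mathcal M_i$, then
$$|I\cap \mathrm{cl}_i(X)|\le|\{e\in X:e\in \mathrm{cl}_i(I\cup X_e)\}|.$$

To see (M3), note that its right side equals $|I|+|X|-\mathrm{rank}_i(I\cup X)$, and that $\mathrm{rank}_i(I\cup X)\le|X|+|I\setminus \mathrm{cl}_i(X)|$.

### 2.2 Algorithm

**The filter.** Let $D=\lceil\log_2(k+1)\rceil$ and $K=2^D-1$, so that $k\le K<2k$. A filter runs alongside a growing *reference set* $X$. It has *layers* $B_{i,d}$ for $i\in[k]$ and $0\le d<D$, all initially empty.

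The *depth* $d_i(e)$ of an arriving element is the least $d$ with $e\notin \mathrm{cl}_i(X\cup B_{i,d})$, or $D$ if there is none. The element *passes* if
$$\sum_i(2^{d_i(e)}-1)<K,$$
and otherwise it *fails*. A passing element has all its depths below $D$. To *store* it is to add it to $B_{i,d_i(e)}$ for every $i$.

**Rounding.** Let $\theta=1+3FL^4$ and $p=\min\{1,L/k\}$. Draw $U$ uniformly from $[0,1)$ and put $\tau_j=\theta^{j+U}$ for $j\in\mathbb Z$. An element with $\tau_j\le w_e<\tau_{j+1}$ has *level* $j$ and rounded weight $v_e=\tau_j$. The subscripts $j$, $\ge j$ and $>j$ restrict a set to those levels.

**Algorithm 1.** Work with the weights $v$. Maintain a growing set $A$, initially empty, and hold $S(A)$. Each level $j$ has its own filter, with reference set $A_{\ge j}$. When $e$ arrives:

1. If $e$ fails in the filter of its level, reject it.
2. Otherwise, if $\sum_i c_i(e,A)>v_e/(FL)$, call $e$ *expensive* and reject it.
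3. Otherwise store $e$ in that filter. With probability $p$, independently of the past, add it to $A$.

The real algorithm simulates Algorithm 1, as in [1]. It copies the acceptance of $e$ with independent probability $v_e/w_e$, and it cancels an element when the simulation does. By linearity, its expected utility under $w$ equals that of the simulation under $v$.

## 3 Analysis of the algorithm

Fix $U$, and let $W=\mathbb E\,v(A)$ for the final set $A$. The analysis rests on the following lemma, proved in Section 3.1.

**Lemma 1.** $(1-1/L)\,v(O)\le(1+9/L)\,kW$.

**Theorem 1.** For all $k\ge1$ and $f\ge0$,
$$R(k,f)\le k\cdot\frac{1+9/L}{(1-1/L)^2}\cdot\frac{\theta\ln\theta}{\theta-1}=k\,(L+4\ln L+O(1)),$$
where the implied constant is absolute.

*Proof.* By (M1), an element $e$ added to $A$ enters $S(A)$, no other element enters, and the canceled weight is at most $\sum_ic_i(e,A)\le v_e/(FL)$. So the simulated utility grows by at least $(1-1/L)v_e$. Its expectation given $U$ is therefore at least $(1-1/L)W$. Apply Lemma 1 and average over $U$, using
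$$\mathbb E\,v_e=w_e\int_0^1\theta^{-s}\,ds=w_e\,\frac{\theta-1}{\theta\ln\theta}.\qquad\square$$

### 3.1 Charging scheme

**Sketch.** Each element of $O$ is stored, fails, or is expensive. The failed elements account for the main term $kW$. An expensive element is spanned by lighter elements of $A$ in many matroids. The filter keeps most stored elements in shallow layers, and a sample of a few layers spans little of any fixed independent set. This makes the expensive elements a lower order term.

**Lemma 2.** Consider one filter, with final reference set $X$ and final set $Q$ of stored elements.

1. $\sum_{i,d}2^d|B_{i,d}|\le2K|Q|$.
2. A common independent set of failed elements has size at most $k|X|+2|Q|$.
3. For every set $I$ and all $i,d$, at most $|I|$ elements $e\in B_{i,d}$ satisfy $e\in \mathrm{cl}_i(I\cup X_e)$, where $X_e$ is the reference set when $e$ arrives.

*Proof.* (1) A stored element contributes $\sum_i2^{d_i(e)}<K+k\le2K$.

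(2) A failed element $o$ satisfies $K\le\sum_i\sum_{d<d_i(o)}2^d$, and it lies in $\mathrm{cl}_i(X\cup B_{i,d})$ whenever $d<d_i(o)$. Sum over a common independent set $I$ of such elements. By (M2) and part 1,
$$K|I|\le\sum_{i}\sum_{d<D}2^d(|X|+|B_{i,d}|)\le kK|X|+2K|Q|.$$

(3) Let $Y$ be the current union of the reference set and $B_{i,d}$. The quantity $\mathrm{rank}_i(I\cup Y)-\mathrm{rank}_i(Y)$ lies in $[0,|I|]$, and by submodularity it never increases. An element counted in the statement lies in $\mathrm{cl}_i(I\cup Y)\setminus \mathrm{cl}_i(Y)$ on arrival. Storing it lowers the quantity by one. $\square$

We now prove Lemma 1. Let $Q$ be the set of all stored elements, so that $\mathbb E|A_j|=p\,\mathbb E|Q_j|$. For every set $Y$,
$$\sum_j\tau_j|Y_{>j}|=\frac{v(Y)}{\theta-1},\qquad \sum_j\tau_j|Y_{\ge j}|=\frac{\theta\, v(Y)}{\theta-1}. \tag{2}$$

**Stored and failed elements.** By Lemma 2(2), at most $k|A_{\ge j}|+3|Q_j|$ elements of $O_j$ are stored or fail. If $p=1$, the term $3|Q_j|$ can be dropped: then $Q_j=A_j$, so each such element lies in some $\mathrm{cl}_i(A_{\ge j})$. If $p<1$, then $\mathbb E\,v(Q)=kW/L$. In both cases (2) bounds the expected weight of these elements by
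$$\frac{\theta}{\theta-1}kW+\frac3LkW\le\Big(1+\frac4L\Big)kW. \tag{3}$$

**Expensive elements.** Let $O'$ be the expensive part of $O$, and let $o\in O'$ have level $l$. Since $o$ passed its filter, it was outside every $\mathrm{cl}_i(A_{\ge l})$ on arrival. So each nonzero cost in step 2 equals some $\tau_j$ with $j<l$ and $o\in \mathrm{cl}_i(A_{\ge j})$. Hence
$$v(O')\le FL\sum_j\tau_j\sum_i|O_{>j}\cap \mathrm{cl}_i(A_{\ge j})|. \tag{4}$$

Fix $j$, and apply (M3) in each matroid with $I=O_{>j}$ and $X=A_{\ge j}$. The elements of $A_{>j}$ contribute at most $k|A_{>j}|$ to the right sides.

To handle level $j$, count the pairs $(e,i)$ with $e\in Q_j$ and $e\in \mathrm{cl}_i(I\cup X_e)$. Let $h=\lceil\log_2(FL^2)\rceil\le3L$. By Lemma 2(3), at most $kh|I|$ of these pairs have $d_i(e)<h$. By Lemma 2(1), at most $4k2^{-h}|Q_j|$ have $d_i(e)\ge h$. The set $I$ is fixed, so whether $(e,i)$ is counted is determined before the coin for $e$ is tossed. Therefore
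$$\mathbb E\sum_i|O_{>j}\cap \mathrm{cl}_i(A_{\ge j})|\le k\,\mathbb E|A_{>j}|+pkh\,|O_{>j}|+4k2^{-h}\,\mathbb E|A_j|.$$
Substitute this into (4), and use (2) and $pk\le L$:
$$\mathbb E\,v(O')\le FL\Big(\frac{kW+3L^2v(O)}{3FL^4}+\frac{4kW}{FL^2}\Big)\le\frac{5kW+v(O)}L .$$
Adding (3) proves Lemma 1. $\square$

## 4 Lower Bound

**Theorem 2.** The following bounds hold already for partition matroids. The implied constants are absolute.

- **(a)** For every fixed $f\ge0$, $\ \liminf_{k\to\infty}R(k,f)/k\ge\rho(f)$.
- **(b)** For all $k\ge2$ and $f\ge0$, $\ R(k,f)=\Omega\big(kL/(1+\log_kL)\big)$.
- **(c)** For all $k\ge2$ and $f\ge0$, $\ R(k,f)=\Omega(kL/\log k)$.

An *edge of width $k$* is a $k$-tuple of vertices. Two edges *intersect* if they agree in some coordinate. Sets of pairwise disjoint edges, or *matchings*, are the common independent sets of $k$ partition matroids. The width can always be increased by giving each edge private vertices.

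An *$(N,n,m)$-instance* is a random sequence of edges, divided into $N$ phases, with two properties:

- Every phase contains a matching of size $n$.
- Every deterministic online algorithm, even with free cancellation, holds at most $m$ edges in expectation at the end of each phase.

**Sketch.** The proof has two steps. We construct instances in which $n/m$ is close to the width, and we show that the factor $n/m$ multiplies the single-item ratio $\rho$. We begin with the second step.

### 4.1 From phases to the competitive ratio

**Lemma 3.** If there is an $(N,n,m)$-instance of width at most $k$, then for every $\lambda>1$,
$$R(k,f)\ge\frac nm\cdot\frac{N(1-1/\lambda)}{1+N\ln\lambda/\rho}.$$
In particular, $R(k,f)=\Omega(Ln/m)$ if $N=\lceil\rho\rceil$.

*Proof.* Give the edges of phase $i$ weight $\lambda^{i-1}$. Stop after an independent random phase $J\le N$, where $\Pr[J\ge i]=\lambda^{1-i}$. The expected optimum is at least $n\,\mathbb E\lambda^{J-1}\ge nN(1-1/\lambda)$.

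Consider the run of a deterministic algorithm on all $N$ phases, and average over $J$. An accepted edge that is never canceled contributes $1$ to the utility. An edge accepted in phase $i$ and canceled in phase $j\ge i$ contributes $1-F\lambda^{i-j}$. For every $t$ we have
$$F\mathrm e^{-t}=\mathrm e^{\rho-1-t}/\rho\ge1-t/\rho,$$
so this contribution is at most $(j-i)\ln\lambda/\rho$. The edge is held at the ends of exactly $j-i$ phases.

The expected utility is thus at most $m(1+N\ln\lambda/\rho)$. The bound extends to randomized algorithms by averaging over their coins. For the last claim, take $\lambda=\mathrm e$. $\square$

### 4.2 Construction of the instances

**Switches.** For $t\ge2$, a *$(t,M)$-switch* has one edge for each *label* in $[M]$ and *index* in $[t]$. Edges with different labels intersect. Edges with the same label and different indices are disjoint.

There is such a switch of width at most $2t(1+\log_tM)$. Take a prime $P\in[t,2t]$ and write the labels as strings over $\mathbb F_P$. The edge with label $(u_1,u_2,\dots)$ and index $a$ has the vertex $u_\ell x+a$ in coordinate $(\ell,x)$, for $x\in\mathbb F_P$.

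**Gadgets.** A *$(T,\delta)$-gadget* is a random sequence of edges, each carrying an index in $[T]$, with two properties:

- It always contains $T$ disjoint edges with distinct indices.
- Every deterministic online algorithm *breaks* it, that is, holds two of its edges at some time, with probability at most $\delta$.

We will present independent copies of gadgets on fresh vertices, one copy at a time. Each edge will be concatenated with a tuple determined by its index and by the history before the copy. Given that history, the copy is still broken with probability at most $\delta$.

**Designs.** Given $N,G,M$, consider the forest whose nodes are pairs $(\nu,u)$, where $\nu\in[N]$ and $u$ is a string over $[M]$ of length between $1$ and $G$. Two nodes are *comparable* if they have the same $\nu$ and one string is a prefix of the other, with equality allowed. A *$g$-design* assigns an edge $E(x,a)$ to each node $x$ and each $a\in[g]$. For $(x,a)\ne(x',a')$, the two edges must be disjoint exactly when $x$ and $x'$ are comparable.

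**Lemma 4.** A $g$-design of width $k_1\ge1$ and a $(g,\delta')$-gadget of width $k_2$ yield a random input of width $k_1+k_2$ with $N$ phases. Each phase contains $Gg$ disjoint edges with distinct indices in $[G]\times[g]$. For every deterministic algorithm:

1. It never holds more than $Gg$ edges, nor more than $G$ if no copy of the gadget is broken.
2. Some copy is broken with probability at most $NGM\delta'$.
3. The probability that no copy is broken, yet two edges are held at some time, is at most $NG/M$.

*Proof.* Phase $\nu$ starts with the empty string $u$ and has $G$ rounds. In round $s$, present one copy of the gadget for each $j\in[M]$. An edge of index $a$ in that copy is concatenated with $E((\nu,uj),a)$ and gets the index $(s,a)$. At the end of the round, draw $j^*\in[M]$ uniformly and replace $u$ by $uj^*$. The $G$ copies at the drawn nodes contain the required matching.

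The nodes of edges held together form a chain, and their pairs $(x,a)$ are distinct. This gives (1). Part (2) is a union bound.

For (3), consider the first time that two edges are held. Their nodes are distinct and comparable. So the node of the older edge was drawn at the end of an earlier round, and at that draw the algorithm held only this edge. Each of the $NG$ draws has this outcome with probability at most $1/M$. $\square$

**Lemma 5.** For $T\ge2$ and $0<\delta\le1/2$, there is a $(T,\delta)$-gadget of width $O(T(1+\log_T(1/\delta)))$.

*Proof.* We may assume that $T=4^h$, since edges with surplus indices can be omitted. We use recursion, starting from a single edge when $T=1$.

Take $N=1$, $G=4$, $g=T/4$ and $M=\lceil8/\delta\rceil$. We build a $g$-design by concatenating four $(T,M)$-switches. In switch $s\le|u|$, the edge $E(u,a)$ uses label $u_s$ and index $(|u|,a)$. In the other switches it uses private vertices. Incomparable strings differ in a position that both have, so their edges intersect. For comparable strings, distinct pairs $(u,a)$ use equal labels and distinct indices, so their edges are disjoint.

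Apply Lemma 4 with $\delta'=\delta^2/72$. Since $4/M+4M\delta'\le\delta$, the result is a $(T,\delta)$-gadget.

At recursion depth $s$ the size is $4^{h-s}$, and the error $\delta_s$ satisfies $72/\delta_s=(72/\delta)^{2^s}$. With $\Lambda=\log_4(72/\delta)$, the total width is at most
$$1+\sum_{s=0}^{h-1}8\cdot4^{h-s}\Big(1+\frac{2^s\Lambda}{h-s}\Big)=O(T+T\Lambda/h).$$
The last step uses $h/(h-s)\le s+1$. $\square$

*Proof of Theorem 2(b).* Let $N=\lceil\rho\rceil$. In phase $\nu$, present a $(T,1/(NT))$-gadget. Concatenate each of its edges with the edge of the same index and label $\nu$ in one common $(T,N)$-switch.

The algorithm never holds more than $T$ edges, and it holds at most one unless a gadget is broken. So this is an $(N,T,2)$-instance of width $O(T(1+\log_TN))$.

Suppose that $k$ is large and $\log_kL\le\ln k$. Take $T=\lfloor ck/(1+\log_kL)\rfloor$ for a small constant $c$. Then $T\ge\sqrt k$, the width is at most $k$, and Lemma 3 applies. For bounded $k$, use the $(N,1,1)$-instance formed by $N$ edges through one vertex. If $\log_kL>\ln k$, the claim follows from part (c), proved below. $\square$

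### 4.3 The leading constant

For part (a) we need a design whose width is close to $Gg$. We use the fractional form of the Frankl–Rödl–Pippenger theorem, due to Kahn (see [12]).

> For every $b$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Let a finite family of sets of size at most $b$ carry nonnegative weights of total $t$. Suppose that the sets containing any given point weigh at least $1$ in total, and that the sets containing any two given distinct points weigh at most $\gamma$. Then at most $(1+\varepsilon)t$ of the sets suffice to cover all points.

**Lemma 6.** For fixed $N,G,M$ and all large $g$, there is a $g$-design of width at most $(G+1)g$.

*Proof.* Identify $[g]$ with $\mathbb Z_g$. A *column* gives each node $x$ a color $\varphi(x)\in[G]$ and a shift $\sigma(x)\in\mathbb Z_g$, such that distinct comparable nodes get distinct colors. It defines a coordinate in which $E(x,a)$ has the vertex $(\varphi(x),\sigma(x)+a)$. Every column respects all the required disjointness.

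Fix an order on each incomparable pair of nodes. A *point* is a triple $(x,x',b)$ consisting of such a pair and some $b\in\mathbb Z_g$. A column *covers* this point if $\varphi(x)=\varphi(x')$ and $\sigma(x)-\sigma(x')=b$. Any set of columns that covers all points gives a design. The number of points covered by one column is bounded independently of $g$.

Choose a random column as follows. The shifts are independent and uniform. The colors are chosen from the top down, each uniformly among the colors not used by the ancestors of the node. Given the colors of their common ancestors, two incomparable nodes have independent colors, uniform on the same set. So each point is covered with probability at least $1/(Gg)$.

Two distinct points with the same pair of nodes are never covered together. Two points with different pairs are covered together with probability at most $1/g^2$, because the two differences of shifts are independent.

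Weight each column by $Gg$ times its probability. Every point then has weight at least $1$, and every pair of points has weight at most $G/g$, which tends to $0$. Apply the covering theorem with $\varepsilon=1/G$. $\square$

*Proof of Theorem 2(a).* Fix $N$ and $G$, and let $M=NG^3$. Lemma 5 gives a $(g,g^{-2})$-gadget of width at most $C_0g$, with $C_0$ absolute. For large $k$, let $g=\lfloor k/(G+1+C_0)\rfloor$. Lemmas 4 and 6 give an $(N,Gg,m)$-instance of width at most $k$, where
$$m=1+G\cdot\frac{NG}M+Gg\cdot\frac{NGM}{g^2}=1+\frac1G+o(1).$$
By Lemma 3,
$$\liminf_{k\to\infty}\frac{R(k,f)}k\ge\frac{G}{(G+1+C_0)(1+1/G)}\cdot\frac{N(1-1/\lambda)}{1+N\ln\lambda/\rho}.$$
Let $G\to\infty$, then $N\to\infty$, and finally $\lambda\to1$. $\square$

### 4.4 Arbitrarily many phases

The width of a switch grows with the number of its labels. For part (c) we separate the phases by a structure whose width does not depend on $N$.

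**Lemma 7.** There is an absolute constant $C$ such that the following holds for all integers $q\ge C$ and $N\ge1$. For arbitrarily large multiples $n$ of $q$, there are matchings $P_1,\dots,P_N$ of size $n$ and width $O(q\log q)$ with this property: for every matching $P\subseteq\bigcup_jP_j$, some $C$ or fewer of the $P_j$ together contain all but $Cn/q$ edges of $P$.

*Proof.* We use the Chernoff bound in the form
$$\Pr[Z\ge s]\le(\mathrm e\mu/s)^s, \tag{5}$$
where $Z$ is a sum of independent indicators with $\mathbb EZ\le\mu\le s$. Let $H$ be a large absolute constant and let $r=\lceil2\ln q\rceil$. The pairs $(\ell,b)\in[r]\times[H]$ are called *positions*. Take $n$ large and divisible enough for the counts below to be integers.

*Tests.* A random *type* consists of independent uniform vectors $x_1,\dots,x_r\in\{\pm1\}^N$ and one vector $y_{\ell b}$ for each position. The vector $y_{\ell b}$ is obtained from $x_\ell$ by flipping each entry independently with probability $1/4$.

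Create $4n$ *tests*, with each type occurring exactly in proportion to its probability. Flipping entry $j$ in all the vectors preserves this distribution. So for each $j$ we can fix a partition of the tests into *$j$-pairs* whose types differ by this flip.

A $j$-pair is *valid* if
$$x_\ell(j)\cdot\frac1H\sum_by_{\ell b}(j)\ge\frac14$$
for all but at most $r/8$ values of $\ell$. The condition is the same for both of its tests. By Hoeffding's inequality, each $\ell$ violates it with probability at most $\mathrm e^{-H/32}$. By Markov's inequality, at least $3n/2$ of the $2n$ $j$-pairs are valid.

*Variables.* For each position and each $z\in\{\pm1\}^N$, create $8n/(q2^N)$ *variables*. There are $V=8rHn/q$ in all. Independently for every test and position $(\ell,b)$, attach the test to a uniformly random variable with that position and the vector $y_{\ell b}$.

A variable receives $q/2$ tests on average. Call a test *crowded* if one of its variables receives more than $q$. This has probability at most $rH\mathrm e^{-q/6}\le1/16$. So with probability at least $1/2$, at most $n/2$ tests are crowded.

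*Typical tests.* Fix an assignment $\Phi$ of signs to the variables. Let $\phi_\ell(z)$ be the average of $\Phi$ over the variables with vector $z$ in positions $(\ell,\cdot)$. Let
$$\psi_\ell(x)=\mathbb E[\phi_\ell(y_{\ell1})\mid x_\ell=x].$$
The *$\ell$-th reading* of a test is the average of $\Phi$ over its $H$ variables in positions $(\ell,\cdot)$. The test is *typical* if this reading is within $1/8$ of $\psi_\ell(x_\ell)$ for all but at most $r/8$ values of $\ell$.

For a random type with random attachments, the deviations for different $\ell$ are independent. Each exceeds $1/8$ with probability at most $2\mathrm e^{-H/128}$. So the expected fraction of atypical tests is at most $2^r(2\mathrm e^{-H/128})^{r/8}\le \mathrm e^{-r}$.

Different tests are attached independently. By (5) and $q\le\mathrm e^{r/2}$, the probability that at least $s=16Hn/q$ tests are atypical is at most $\mathrm e^{-rs/2}=\mathrm e^{-V}$. There are $2^V$ assignments. We can therefore fix attachments for which at most $n/2$ tests are crowded and every $\Phi$ has at most $s$ atypical tests.

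*Edges.* Give each test its own vertex. Give each variable its own $(q,2)$-switch with labels $\pm1$, in which its uncrowded tests receive distinct indices.

Choose $n$ valid $j$-pairs of uncrowded tests. Each gives one edge of $P_j$. This edge consists of the two test vertices and, for both tests and every position, the edge of the attached switch with the test's index and the label $y_{\ell b}(j)$. In $P_j$, a variable with vector $z$ is always used with the label $z(j)$. Hence $P_j$ is a matching.

Let switches share coordinates when their variables have the same position and their vectors have the same parity. Place the test vertices in two further coordinates, according to the parity of $x_1$. The two tests of a pair have opposite parities throughout, so every edge fills every coordinate exactly once. The width is $O(rHq)=O(q\log q)$.

*Other matchings.* A matching $P$ uses each switch with at most one label, so its labels extend to an assignment $\Phi$. Its edges use distinct tests, so at most $s$ of them contain an atypical test.

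Write $x^j$ for $x$ with entry $j$ flipped. Call $\ell$ *$j$-sensitive* for a test if $|\psi_\ell(x_\ell)-\psi_\ell(x_\ell^j)|\ge1/4$. Consider an edge of $P\cap P_j$ whose tests are both typical. For at least $5r/8$ values of $\ell$, the two readings are opposite numbers of absolute value at least $1/4$, and both are within $1/8$ of the corresponding values of $\psi_\ell$. All these $\ell$ are $j$-sensitive.

The Fourier coefficients satisfy $\hat\psi_\ell(Y)=2^{-|Y|}\hat\phi_\ell(Y)$. Hence
$$\sum_j\mathbb E_x\big(\psi_\ell(x)-\psi_\ell(x^j)\big)^2=4\sum_{Y\subseteq[N]}|Y|\,4^{-|Y|}\hat\phi_\ell(Y)^2\le1.$$
Let $\alpha_j$ be the probability that a random $\ell$ is $j$-sensitive for a random test. By Markov's inequality, $\sum_j\alpha_j\le16$.

Set aside the at most $32\mathrm e^2$ values of $j$ with $\alpha_j>1/(2\mathrm e^2)$. For any other $j$, apply (5), using the independence of the $x_\ell$. The fraction of tests with at least $r/2$ $j$-sensitive values is at most
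$$(2\mathrm e\alpha_j)^{r/2}\le2\mathrm e\alpha_j\,\mathrm e^{1-r/2}\le2\mathrm e^2\alpha_j/q.$$
So these values of $j$ account for at most $s+128\mathrm e^2n/q=O(n/q)$ edges of $P$. $\square$

*Proof of Theorem 2(c).* Apply Lemma 7 with $N=\lceil\rho\rceil$ and $n\ge N^2q^2$. In phase $j$, split $P_j$ into groups of $q$ edges, and present one $(q,1/q)$-gadget for each group. Concatenate each edge of index $a$ with the $a$-th edge of the group. The phase contains a matching of size $n$, and the width is $O(q\log q)$.

Let $Z_j$ be the number of broken gadgets in phase $j$. The algorithm never holds more than $n/q+qZ_j$ edges of this phase. The variable $Z_j$ is stochastically dominated by a binomial with mean $n/q^2$ and variance at most $n/q^2$. Thus
$$\mathbb E\max_jZ_j\le n/q^2+N\sqrt n/q\le2n/q^2.$$

The held edges project injectively to a matching in $\bigcup_jP_j$. By Lemma 7, their expected number is at most $Cn/q+3Cn/q$. We have an $(N,n,4Cn/q)$-instance. Take $q=\Theta(k/\log k)$ and apply Lemma 3. For bounded $k$, the $(N,1,1)$-instance again suffices. $\square$

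## 5 Extending the improvement to small cancellation costs

Theorem 1 improves on (1) for all $k$ once $f$ exceeds an absolute constant. The same filter also gives an improvement for every $f$ once $k$ is large.

**Theorem 3.** Fix $f\ge0$ and $\alpha>0$ with $F\mathrm e^{-\alpha}>f$. Then
$$\limsup_{k\to\infty}\frac{R(k,f)}k\le\frac1{\alpha(F\mathrm e^{-\alpha}-f)}.$$
The right side equals $\mathrm e$ for $f=0$ and $\alpha=1$. For every $f$, it is less than $4F$ at $\alpha=1/(2F)$.

*Proof.* Let $p=k^{-3/4}$ and $\eta=k^{-1/4}$. We now work with the true weights, and level $j$ means $2^j\le w_e<2^{j+1}$. Each level has a filter with empty reference set. Let $Q$ be the set of stored elements.

*Algorithm 2.* The *price* of an arriving element is $\pi(e)=\sum_i\mathbb E\,c_i(e,A')$, where $A'$ contains each element of the current $Q$ independently with probability $p$. (The model does not restrict computation.) If $\pi(e)<\alpha w_e$ and $e$ passes its filter, store $e$, and add it to $A$ with probability $p$. Always hold $S(A)$, which is possible by (M1).

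The set $Q$ is deterministic, and $A$ is an independent sample of it. Put $W=\mathbb E\,w(A)=p\,w(Q)$.

*The optimum.* By (M2), the elements of $O$ with $\pi(o)\ge\alpha w_o$ weigh at most $kW/\alpha$. By Lemma 2(2), those that fail weigh at most $4w(Q)$. The others are stored. Hence
$$w(O)\le(k/\alpha+5/p)W=(1+o(1))\,kW/\alpha. \tag{6}$$

*Total displacement.* For $a\in Q$, let $z_{a,i}=\Pr[a\notin\beta_i(A)\mid a\in A]$, where $A$ is the final set. By (M1),
$$\sum_{a\in Q}pw_a\sum_iz_{a,i}=\sum_i\mathbb E\big[w(A)-w(\beta_i(A))\big]\le\sum_{e\in Q}p\,\pi(e)\le\alpha W. \tag{7}$$

*Displacement by a single matroid.* Call $a$ *bad* if $z_{a,i}>\eta$ for some $i$. Fix $i$ and $j$, and let $I$ be a basis in $\mathcal M_i$ of $Z=\{a\in Q_j:z_{a,i}>\eta\}$. Lemma 2(3) gives $|Z|\le D|I|$.

Each element of $I$ lies in $\mathrm{cl}_i(A_{\ge j})$ with probability at least $\eta$. Apply (M3) with $X=A_{\ge j}$. By Lemma 2(3), at most $D^2(|I|+|X|)$ stored elements of levels $j,\dots,j+D-1$ lie in $\mathrm{cl}_i(I\cup X)$. The event $e\in \mathrm{cl}_i(I\cup X_e)$ is independent of the coin for $e$. Thus
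$$\eta|I|\le pD^2\big(|I|+\mathbb E|A_{\ge j}|\big)+\mathbb E|A_{\ge j+D}|.$$
For large $k$ we have $pD^2\le\eta/2$. Also $\sum_j2^j\,\mathbb E|A_{\ge j}|\le2W$. Summing over $i$ and $j$ gives
$$\sum_{a\text{ bad}}pw_a\le\frac{8kpD}\eta\,(pD^2+2^{-D})\,W=O(k^{-1/4}\log^3k)\,W. \tag{8}$$

*Survival.* Given $a\in A$, each event $a\in\beta_i(A)$ is decreasing in the other coins. By Harris's inequality [10], decreasing events in a product space are positively correlated. So if $a$ is not bad,
$$\Pr[a\in S(A)\mid a\in A]\ge\prod_i(1-z_{a,i})\ge\exp\Big(-\frac{\sum_iz_{a,i}}{1-\eta}\Big).$$
Jensen's inequality, together with (7) and (8), now gives $\mathbb E\,w(S(A))\ge(\mathrm e^{-\alpha}-o(1))W$.

All canceled elements lie in $A\setminus S(A)$. The expected utility is therefore at least
$$F\,\mathbb E\,w(S(A))-fW\ge(F\mathrm e^{-\alpha}-f-o(1))\,W.$$
Comparing this with (6) proves the bound. Finally, for $\alpha=1/(2F)$ we have $F\mathrm e^{-\alpha}-f>1-F\alpha=1/2$. $\square$
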